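\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\gcal}{\mathcal G}
\newcommand{\rcal}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{{\sc Remark}}

\title[Husimi distributions by continuation along a geodesic]
{Weyl laws and $L^\infty$ norms of Husimi distributions by continuation along a geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

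\begin{document}

\begin{abstract}
We give a short proof of Zelditch's two term pointwise Weyl law for Laplace
eigenfunctions continued to a Grauert tube, of his sharp sup norm bounds, and of
his theorem that the bounds are attained at a point only if it lies on an
elliptic closed geodesic. The short time wave kernel gives an asymptotic
expansion on a small piece of a real geodesic. The two-constants theorem carries
this expansion to the whole complexified geodesic, where it contains the
contributions of all the periods. No Szeg\H{o} kernel, Toeplitz operator or long
time parametrix is needed. The proof corrects the coefficients in the Weyl law
and removes hypotheses of semi-simplicity and cleanliness.
\end{abstract}

\maketitle
\tableofcontents

Let $(M,g)$ be a closed, connected, real analytic Riemannian manifold of
dimension $m\ge2$. Let $\{\phi_j\}$ be an orthonormal basis of eigenfunctions of
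the positive Laplacian, $\Delta\phi_j=\lambda_j^2\phi_j$, and put
\[ \alpha=\frac{m-1}{2}. \]
In the real domain, the pointwise Weyl law gives
$\|\phi_j\|_\infty=O(\lambda_j^{\alpha})$, and its second term is governed by
geodesic loops \cite{SV}. Zelditch \cite{Z} found the phase space counterparts of
these facts. They concern the holomorphic extensions $\phi_j^\C$ to a Grauert
tube $M_\tau$, whose boundary is a copy of the cosphere bundle, and the Husimi
distributions
\[ U_j^\tau(\zeta)=|\phi_j^\C(\zeta)|^2\big/\|\phi_j^\C\|^2_{L^2(\partial M_\tau)}. \]
The purpose of this article is to prove his three main results
\cite[Theorems 0.1, 0.4, 0.7]{Z} by one elementary argument. Throughout,
$\tau\in(0,\tau_{\max})$ is fixed; the notation is explained in \S\ref{BACK}.

\begin{theo}\label{SUP}
There are $a,A>0$ such that, whenever $\lambda_j>0$,
\[
a\lambda_j^{-\alpha/2}e^{\tau\lambda_j}\le\sup_{M_\tau}|\phi_j^\C|
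\le A\lambda_j^{\alpha/2}e^{\tau\lambda_j},
\qquad a\le\sup_{M_\tau}\sqrt{U_j^\tau}\le A\lambda_j^{\alpha}.
\]
\end{theo}

Both upper bounds are sharp (Section \ref{EX}). The normalization of $U_j^\tau$
is controlled by the next lemma, which is also our only a priori estimate in the
tube.

\begin{lem}\label{L2}
Let $\tau'<\tau_{\max}$. Uniformly in $j$ and in $0\le\sigma\le\tau'$,
\[
\int_{S^*M}|\phi_j^\C(\exp_x i\sigma\omega)|^2\,dx\,d\omega
\asymp(1+\sigma\lambda_j)^{-\alpha}e^{2\sigma\lambda_j}.
\]
\end{lem}

\subsection{Background and notation}\label{BACK}

We use the basic geometry of Grauert tubes \cite{GS,LS,GLS}. For small $\tau$,
the map $E(x,\xi)=\exp_xi\xi$ is a real analytic diffeomorphism from
$\{|\xi|<\tau\}\subset T^*M\simeq TM$ onto a complexification $M_\tau$ of $M$,
and $g$ extends to $M_\tau$ as a nondegenerate holomorphic metric. Let
$\tau_{\max}$ be the supremum of the radii with these properties. (The argument
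in \cite{Z} rests on \cite[Theorem 6.1]{Z}, which is stated for sufficiently small
$\tau$.) The tube function is defined by $\sqrt\rho(E(x,\xi))=|\xi|$. Near $M$
one has $\rho(\zeta)=-\frac14r^2(\zeta,\bar\zeta)$, where $r$ is the Riemannian
distance.

A unit speed geodesic $\gamma$ extends holomorphically to $|\Im z|<\tau_{\max}$
by $\gamma(s+i\sigma)=E(\gamma(s),\sigma\dot\gamma(s))$. Each
$\zeta\in\partial M_\tau$ equals $\gamma(i\tau)$ for exactly one such $\gamma$.
We call $\zeta$ periodic if $\gamma$ is closed, and write $T=T(\zeta)$ for the
primitive period; otherwise $T(\zeta)=\infty$. The Weyl sums are
\[
P^\tau_J(\zeta)=\sum_{\lambda_j\in J}e^{-2\tau\lambda_j}|\phi_j^\C(\zeta)|^2,
\qquad J\subset\R,\quad\zeta\in\partial M_\tau.
\]
At points inside $M_\tau$ these sums are bounded, by \eqref{CRUDE} below.

\subsection{The function $Q_\zeta$}

Fix $\tau'\in(\tau,\tau_{\max})$ and let $\Sigma=\{0<\Im z<\tau'\}$. In a
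parallel orthonormal frame, normal Jacobi fields along $\gamma$ solve
$Y''+K(z)Y=0$. The symmetric matrix $K$ is holomorphic in $|\Im z|<\tau_{\max}$
and real on $\R$. Let $D(\cdot,w)$ be the matrix solution with $D(w,w)=0$ and
$\partial_zD(w,w)=\Id$. We shall see that
\begin{equation}\label{BDEF}
b(z,w)=(2\pi)^{-\alpha-1}\det\big(-iD(z,\bar w)\big)^{-1/2}
\end{equation}
has a branch on $\Sigma\times\Sigma$ which is holomorphic in $(z,\bar w)$ and
positive for $z=w$. Put $b_0=b_0(\zeta)=b(i\tau,i\tau)$. For periodic $\zeta$,
put
\[ \gcal_n=b(i\tau+nT,i\tau)/b_0,\qquad n\in\Z. \]
These are the metaplectic matrix elements of \cite{Z}, with their phases
specified; see \eqref{BLOCK} and \eqref{META}. They are the moments
$\int e^{in\theta}d\mu_\zeta$ of a probability measure $\mu_\zeta$ on
$\R/2\pi\Z$. With $\{x\}\in[0,2\pi)$ the residue of $x$, define
\begin{equation}\label{QDEF}
Q_\zeta(\lambda)=\frac1T\int\big(\pi-\{T\lambda-\theta\}\big)\,d\mu_\zeta(\theta)
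\ \sim\ \sum_{n\ge1}\frac{2}{nT}\Im\big(\overline{\gcal_n}\,e^{inT\lambda}\big),
\end{equation}
and let $Q_\zeta=0$ if $\zeta$ is not periodic. Each atom $\theta$ of
$\mu_\zeta$ produces jumps of $Q_\zeta$, of size $\frac{2\pi}T\mu_\zeta\{\theta\}$,
at the points
\begin{equation}\label{NU}
\nu_k=(\theta+2\pi k)/T,\qquad k\in\Z,
\end{equation}
and there are no other discontinuities. We call a closed geodesic
\emph{elliptic} if its linear Poincar\'e map is diagonalizable and all its
eigenvalues have modulus one.

\begin{prop}\label{JUMP}
$Q_\zeta$ has a jump if and only if $\gamma$ is closed and elliptic. Otherwise it
is uniformly continuous.
\end{prop}

\subsection{The two term pointwise Weyl law}

\begin{theo}\label{WEYL}
There is a bounded real function $b_1$ on $\partial M_\tau$ such that, in
\[
P^\tau_{[0,\lambda]}(\zeta)=\frac{b_0(\zeta)}{\alpha+1}\lambda^{\alpha+1}
+\frac{b_1(\zeta)}{\alpha}\lambda^\alpha+b_0(\zeta)\lambda^\alpha\,\rcal_\zeta(\lambda),
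\]
the function $\rcal_\zeta(\lambda)$ is bounded on $\partial M_\tau\times[1,\infty)$
and has the following properties as $\lambda\to\infty$.
\begin{enumerate}
\item If $Q_\zeta$ is continuous, then $\rcal_\zeta(\lambda)=Q_\zeta(\lambda)+o(1)$.
\item For each progression \eqref{NU} of jumps there are $A,c>0$ such that, with
$\epsilon_k=A\nu_k^{-1/2}$ and $k$ large,
\[ P^\tau_{[\nu_k-\epsilon_k,\,\nu_k+\epsilon_k]}(\zeta)\ge c\,\nu_k^{\alpha}. \]
In particular, some $\lambda_j$ lies within $\epsilon_k$ of $\nu_k$.
\item For every $\zeta$, if $\epsilon(\lambda)>0$ tends to zero slowly enough, then
\[
Q_\zeta(\lambda-\epsilon(\lambda))-o(1)\le\rcal_\zeta(\lambda)
\le Q_\zeta(\lambda+\epsilon(\lambda))+o(1).
\]
\end{enumerate}
Statements {\rm(1)} and {\rm(3)} are uniform on compact sets of points which
satisfy their hypotheses and have a common period $T\in(0,\infty]$.
\end{theo}

\begin{rem}\label{CORR}
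Theorem 0.4 of \cite{Z} is not correct as printed. The statement above differs
from it in five ways, each forced by an example in Section \ref{EX}:
\begin{enumerate}
\item[(a)] $b_0$ is not a universal multiple of $\tau^{-\alpha}$;
\item[(b)] there is a non-oscillating second term, with coefficient $b_1$;
\item[(c)] the phases of the $\gcal_n$ enter $Q_\zeta$ as in \eqref{QDEF};
\item[(d)] $\epsilon(\lambda)$ cannot be arbitrarily small;
\item[(e)] the $o(1)$ is not uniform on all of $\partial M_\tau$, and the formula
does not persist down to $\tau=C/\lambda$.
\end{enumerate}
In \cite{Z} the jumps are listed as one sequence. If they are discrete, they form
finitely many progressions, and (2) is the statement made there, without its
cleanliness hypothesis. The last assertion of \cite[Corollary 0.9]{Z}, a
little-$o$ bound for the supremum over all $\zeta$, is deduced there from the
uniformity that fails in (e). We do not prove that assertion.
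\end{rem}

\subsection{Sup norms and dynamics}

The last theorem is \cite[Theorem 0.7]{Z} without its assumption that all
Poincar\'e maps are semi-simple.

\begin{theo}\label{ATT}
Let $\zeta\in\partial M_\tau$. Suppose that
$U^\tau_{j}(\zeta)\ge c\lambda_{j}^{m-1}$ along a subsequence, for some $c>0$.
Then:
\begin{enumerate}
\item $\zeta$ is periodic;
\item its closed geodesic is elliptic;
\item along the subsequence, every limit point of $T\lambda_j$ modulo $2\pi$ is
an atom of $\mu_\zeta$. For each atom $\theta$, if $\epsilon_k\to0$ slowly enough,
\[
P^\tau_{[\nu_k-\epsilon_k,\,\nu_k+\epsilon_k]}(\zeta)
=\Big(\frac{2\pi}{T}\,b_0\,\mu_\zeta\{\theta\}+o(1)\Big)\nu_k^{\alpha}.
\]
\end{enumerate}
\end{theo}

\subsection{Outline of the proofs}

We restrict the eigenfunctions to one complexified geodesic and set
\begin{equation}\label{FDEF}
e_j(z)=e^{i\lambda_jz}\phi_j^\C(\gamma(z)),\qquad
F_\lambda(z,w)=\sum_j\chi(\lambda-\lambda_j)\,e_j(z)\overline{e_j(w)},
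\end{equation}
where $\hat\chi$ has small support. By Lemma \ref{L2}, which is proved by an
integration by parts, $F_\lambda$ is polynomially bounded on
$\overline\Sigma\times\overline\Sigma$. For nearby real $z$ and $w$, the short
time wave kernel gives a complete asymptotic expansion of $F_\lambda$. The main
observation, Lemma \ref{CONT}, is that these two facts force the expansion to
hold on all of $\Sigma\times\Sigma$. Its value at $(i\tau,i\tau)$ is the smoothed
Weyl sum. Its value at $(i\tau+nT,i\tau)$ is the contribution of the $n$th
period, Maslov phase included.

A Tauberian argument and Wiener's lemma then give all the results except the
window $\nu_k^{-1/2}$ in Theorem \ref{WEYL}(2). For that we apply Lemma
\ref{CONT} once more, to a Gaussian beam.

\subsection{Related results}

The proofs in \cite{Z} adapt the line bundle results of Zelditch--Zhou \cite{ZZ}.
They use Boutet de Monvel's theorem on the complexified Poisson operator
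\cite{Bou,Le,Z1}, the Boutet de Monvel--Sj\"ostrand parametrix, dynamical
Toeplitz operators, complex stationary phase and symplectic normal forms. The
same analytic machinery underlies the closest later work, by Chang--Rabinowitz
\cite{CR1,CR2} and Paoletti \cite{P}. These authors also obtain scaling
asymptotics transverse to the geodesic, which we do not consider.

Several of our ingredients are old. Zelditch studied eigenfunctions on a single
complexified geodesic in \cite{Z2}. The $Q$ function and the Tauberian argument
follow Safarov \cite{SV}. The proof of Lemma \ref{L2} is a perturbed form of the
fact that, on a symmetric space, the means of $|\phi_j^\C|^2$ are spherical
functions \cite{La}. The proof of Lemma \ref{CONT} combines the two-constants
theorem with Richardson extrapolation. The Gaussian beams are those of
\cite{BB,Ral}, and their description as waves from a complex source point goes
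back to Deschamps \cite{De}. We do not know of an earlier derivation of the Weyl
law in the tube by continuing real expansions in this way.

\section{Examples illustrating the statements}\label{EX}

\subsection{Spheres}
On $\Ss^m$ we have $D(z,w)=\sin(z-w)\Id$. Hence
$b_0=(2\pi)^{-\alpha-1}(\sinh2\tau)^{-\alpha}$, which shows Remark
\ref{CORR}(a), and $\gcal_n=e^{2\pi in\alpha}$. So $Q_\zeta$ jumps at the points
$k+\alpha$. The Weyl sum jumps at $\sqrt{k(k+2\alpha)}$, earlier by about
$\alpha^2/2k$, which shows (d). The harmonic $k^{\alpha/2}(x_1+ix_2)^k$ has $L^2$
norm $\asymp1$, and its modulus is $k^{\alpha/2}e^{k\tau}$ at a point of
$\partial M_\tau$ on the complexified equator. With Lemma \ref{L2}, this shows
that the upper bounds of Theorem \ref{SUP} are sharp.

\subsection{Flat tori}
On $\R^m/2\pi\Z^m$ the short time wave kernel is Euclidean. Hence $b_0$ and $b_1$
are the first two coefficients in the expansion of
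$(2\pi)^{-m}\lambda^{m-1}\int_{\Ss^{m-1}}e^{-2\tau\lambda(1+\omega_1)}d\omega$.
This gives $b_1=-(m-1)(m-3)b_0/16\tau$, which shows (b). In a rational direction
$\gcal_n=(1-inT/2\tau)^{-\alpha}$, which shows (c), and $Q_\zeta$ is continuous,
periodic and not identically zero. In the irrational directions, which are dense,
$Q_\zeta=0$. Since $\rcal_\zeta(\lambda)$ is continuous in $\zeta$, Theorem
\ref{WEYL}(1) cannot be uniform. Finally, for $\tau=C/\lambda$ the Weyl sum is
asymptotic to
$(2\pi)^{-m}\lambda^m\int_{|\xi|\le1}e^{-2C(|\xi|+\xi_1)}d\xi$, which is not
proportional to $C^{-\alpha}$. This shows (e).

\section{Growth in Grauert tubes: Proof of Lemma \ref{L2}}

In holomorphic coordinates $z^a=x^a+iy^a$, with
$\partial_a=\partial/\partial z^a$, the extension of the Laplacian is
\[ \Delta=-(\det g)^{-1/2}\,\partial_a\,(\det g)^{1/2}g^{ab}\,\partial_b. \]
We let it act on all smooth functions on the tube. It commutes with
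antiholomorphic factors. It is therefore symmetric for the bilinear pairing given
by the measure $dv=|\det g|\,dx\,dy$.

Continuing the identity $|d_xr^2|^2=4r^2$ gives
\begin{equation}\label{EIK}
g^{ab}\partial_a\rho\,\partial_b\rho=-\rho
\end{equation}
near $M$, and then on the whole tube by analyticity. So each $\partial M_\sigma$
is non-characteristic for $\Delta$. By Zerner's theorem
\cite[Theorem 9.4.7]{Ho}, holomorphic solutions of a linear equation with
holomorphic coefficients extend across non-characteristic real hypersurfaces.
Thus every $\phi_j$ extends to $M_{\tau_{\max}}$.

Since $\rho=g_{ab}(x)y^ay^b+O(|y|^3)$, we have $\Delta\rho=m/2+O(\sqrt\rho)$.
Together with \eqref{EIK}, this gives, off $M$,
\begin{equation}\label{RAD}
4\Delta\big(\psi(\sqrt\rho)\big)=\psi''(\sqrt\rho)
+\Big(\frac{m-1}{\sqrt\rho}+q\Big)\psi'(\sqrt\rho),
\end{equation}
where $q$ does not depend on $\psi$, and $|q|\le C$ for $\sqrt\rho\le\tau'$.

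Write $\lambda=\lambda_j$ and $u=|\phi_j^\C|^2$, so that $\Delta u=\lambda^2u$.
Let $\sigma^{m-1}f(\sigma)\,d\sigma$ and $\sigma^{m-1}\tilde f(\sigma)\,d\sigma$
be the push-forwards of $u\,dv$ and $(\Re q)\,u\,dv$ under $\sqrt\rho$. Then
$|\tilde f|\le Cf$. Now $E^*dv$ is a smooth positive multiple of $dx\,d\xi$, and
the factor is $1$ on the zero section. So $f$ is smooth on $[0,\tau']$, it is
comparable to the integral in the lemma, and $f(0)=|\Ss^{m-1}|$.

Let $\psi\in C_c^\infty([0,\tau'))$ be real and constant near $0$. Pairing
\eqref{RAD} with $u$ and taking real parts gives
\[
\int\Big[\Big(\psi''+\frac{m-1}{\sigma}\psi'\Big)f+\psi'\tilde f\Big]\sigma^{m-1}d\sigma
=4\lambda^2\int\psi f\,\sigma^{m-1}d\sigma.
\]
We integrate by parts so that only $\psi'$ appears. Since $\psi'$ is an arbitrary
test function on $(0,\tau')$,
\[ \sigma^{m-1}(f'-\tilde f)=4\lambda^2\int_0^\sigma t^{m-1}f(t)\,dt. \]
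It follows that $f_\pm=e^{\pm C\sigma}f$ satisfy
\[
\pm\Big(\sigma^{m-1}f_\pm'-4\lambda^2\int_0^\sigma t^{m-1}f_\pm(t)\,dt\Big)\ge0.
\]
Equality holds for the Euclidean mean
$f_0(\sigma)=\int_{\Ss^{m-1}}e^{2\lambda\sigma\omega_1}d\omega$, which has the
same value at $0$. One more integration turns these relations into Volterra
inequalities with a bounded non-negative kernel, and iteration gives
$f_-\le f_0\le f_+$. As
$f_0\asymp(1+\lambda\sigma)^{-\alpha}e^{2\lambda\sigma}$, the lemma follows. \qed

\medskip
Apply the lemma on a slightly larger tube, together with the sub-mean value
inequality for $u$ on a coordinate ball of radius $c/(1+\lambda_j)$. On such a
ball $\lambda_j\sqrt\rho$ varies by $O(1)$, so
\begin{equation}\label{CRUDE}
|\phi_j^\C(\zeta)|\le C(1+\lambda_j)^m e^{\lambda_j\sqrt\rho(\zeta)},
\qquad\sqrt\rho(\zeta)\le\tau'.
\end{equation}
Thus $|e_j|\le C(1+\lambda_j)^m$ on $\overline\Sigma$, uniformly in $\gamma$. The
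number of $\lambda_j\le\lambda$ grows polynomially. So for Schwartz $\chi$, the
sum $F_\lambda$ in \eqref{FDEF} converges uniformly on
$\overline\Sigma\times\overline\Sigma$ and is bounded there by a power of
$\lambda$.

\section{Analytic continuation of asymptotic expansions}

\begin{lem}\label{CONT}
Let $I,I'\subset\R$ be open intervals. For $\lambda\ge1$, let $F_\lambda(z,w)$ be
continuous on $\overline\Sigma\times\overline\Sigma$ and holomorphic in
$(z,\bar w)$ in the interior, with $|F_\lambda|\le C\lambda^p$. Suppose that
\begin{equation}\label{EXPN}
F_\lambda\sim\sum_{k\ge0}c_k\lambda^{a_k},\qquad a_0>a_1>\dots\to-\infty,
\end{equation}
uniformly on $I\times I'$. Then the $c_k$ extend continuously to
$\mathcal D=(\Sigma\cup I)\times(\Sigma\cup I')$ and holomorphically in
$(z,\bar w)$ to its interior, and \eqref{EXPN} holds locally uniformly on
$\mathcal D$. The implied constants depend on $F_\lambda$ only through those in
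the hypotheses.
\end{lem}

\begin{proof}
Recall the two-constants theorem \cite[Theorem 4.3.7]{Ran}. If a holomorphic
function on $\Sigma$, continuous on $\overline\Sigma$, is bounded by $B$
everywhere and by $B_0\le B$ on $I$, then it is bounded at $z$ by
$B_0^{h(z)}B^{1-h(z)}$, where $h$ is the harmonic measure of $I$. Fix a compact
set $\mathcal K\subset\mathcal D$. Applying the theorem in each variable gives
$\kappa\in(0,1)$ such that
\begin{equation}\label{TWO}
\sup_{\mathcal K}|G|\le\big(\sup_{I\times I'}|G|\big)^{\kappa}
\big(\sup_{\Sigma\times\Sigma}|G|\big)^{1-\kappa}
\end{equation}
for all bounded $G$ with the regularity assumed of $F_\lambda$.

Given $n$, define functions $A_{k,\lambda}$, $0\le k<n$, by the Vandermonde
system
\begin{equation}\label{VAN}
F_{2^l\lambda}=\sum_{k<n}(2^l\lambda)^{a_k}A_{k,\lambda},\qquad0\le l<n.
\end{equation}
Each $\lambda^{a_k}A_{k,\lambda}$ is a fixed linear combination of the
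$F_{2^l\lambda}$. It is therefore $O(\lambda^p)$ everywhere, and it equals
$\lambda^{a_k}c_k+O(\lambda^{a_n})$ on $I\times I'$. Fix $L>0$ with
$-L\notin\{a_k\}$, and take $n$ so large that $\kappa a_n+(1-\kappa)p<-L$ and
$a_n<-L$. By \eqref{TWO},
\[
\lambda^{a_k}(A_{k,\lambda'}-A_{k,\lambda})=O(\lambda^{-L})
\quad\text{on }\mathcal K,\qquad\lambda\le\lambda'\le2\lambda.
\]
Now sum over dyadic scales. If $a_k>-L$, then $A_{k,\lambda}$ converges uniformly
on $\mathcal K$ to a limit $c_k$, and
$\lambda^{a_k}(A_{k,\lambda}-c_k)=O(\lambda^{-L})$. If $a_k<-L$, then
$\lambda^{a_k}A_{k,\lambda}=O(\lambda^{-L})$. The case $l=0$ of \eqref{VAN} gives
\[
F_\lambda=\sum_{a_k>-L}c_k\lambda^{a_k}+O(\lambda^{-L})\quad\text{on }\mathcal K.
\]
The coefficients of an asymptotic expansion are unique, so the $c_k$ do not
depend on $n$, $L$ or $\mathcal K$. As locally uniform limits, they have the
stated regularity.
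\end{proof}

The extensions $c_k$ are determined by their values on $I\times I'$, by Schwarz
reflection in each variable. The lemma also applies to functions of $z$ alone.

\section{Smoothed Weyl sums: Proof of Theorem \ref{SUP}}

We write $\hat\chi(t)=\int\chi(x)e^{itx}dx$. In this section $10\delta$ is
smaller than the injectivity radius, and $\chi$ is a Schwartz function with
$\supp\hat\chi\subset(-\delta,\delta)$. We call $\chi$ \emph{standard} if it is
also even and non-negative, with $\chi(0)>0$ and $\int\chi=1$.

\subsection{The real domain}
For $x,y\in M$ and $r=r(x,y)$, let
\[
\Pi_\lambda(t,x,y)=\sum_j\chi(\lambda-\lambda_j)e^{it\lambda_j}\phi_j(x)\overline{\phi_j(y)}.
\]
Let $\mathcal J(x,y)$ be the volume density in polar coordinates at $y$. For
small $s-s'>0$, we have $\mathcal J(\gamma(s),\gamma(s'))=\det D(s,s')$.

\begin{lem}\label{REAL}
The following hold uniformly in $t,x,y$.
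\begin{enumerate}
\item If $r\ge|t|+\delta$, then $\Pi_\lambda=O(\lambda^{-\infty})$.
\item If $2\delta\le t\le5\delta$, then
$\Pi_\lambda\sim e^{i\lambda(t-r)}\sum_{k\ge0}c_k(t,x,y)\lambda^{\alpha-k}$. The
$c_k$ are smooth, they vanish unless $r-t\in\supp\hat\chi$, and
\[ c_0=(2\pi)^{-\alpha-1}e^{i\pi\alpha/2}\mathcal J^{-1/2}\,\hat\chi(r-t). \]
\end{enumerate}
\end{lem}

\begin{proof}
The sum with $\lambda_j$ replaced by $-\lambda_j$ is $O(\lambda^{-\infty})$.
Adding it, we get
\[
\Pi_\lambda=\frac1\pi\int\hat\chi(t')e^{-i\lambda t'}
\cos\big((t+t')\sqrt\Delta\big)(x,y)\,dt'+O(\lambda^{-\infty}).
\]
So (1) follows from finite propagation speed.

For (2) we use the Hadamard parametrix (\cite[\S17.4]{Ho},
\cite[Chapters 2--3]{So}). For $\delta\le t\le6\delta$, the kernel of
$\cos t\sqrt\Delta$ equals, modulo a function of any prescribed smoothness, a
finite sum
\[
\sum_k u_k(x,y)\,t\,\frac{(t^2-r^2)_+^{k-\alpha-1}}{\Gamma(k-\alpha)},
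\qquad u_0=\pi^{-\alpha}(\mathcal J/r^{m-1})^{-1/2},
\]
with smooth $u_k$. Expand at $t=r$ and take the Fourier transform in $t-r$. This
shows that $2\cos t\sqrt\Delta$ is smooth off $t=r$, and that near $t=r$ it
equals $\int e^{i\eta(t-r)}a(x,y,\eta)\,d\eta$ modulo a smooth function. Here $a$
is a classical symbol of order $\alpha$, with leading term
$(2\pi)^{-\alpha-1}e^{i\pi\alpha/2}\mathcal J^{-1/2}\eta^\alpha$ for $\eta>0$.
Hence
\[
\Pi_\lambda=\int\chi(\lambda-\eta)e^{i\eta(t-r)}a(x,y,\eta)\,d\eta+O(\lambda^{-\infty}),
\]
and Taylor expansion of $a$ at $\eta=\lambda$ gives (2).
\end{proof}

\subsection{The complex domain}

\begin{prop}\label{MAIN}
The branch $b$ of \eqref{BDEF} exists. Locally uniformly on
$\Sigma\times\Sigma$, and uniformly in $\gamma$,
\[
F_\lambda(z,w)=\hat\chi(0)\,b(z,w)\lambda^\alpha+c_1(z,w)\lambda^{\alpha-1}+O(\lambda^{\alpha-2}).
\]
\end{prop}

\begin{proof}
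Let $I=(3\delta,4\delta)$ and $I'=(-\delta,\delta)$. On $I\times I'$ we have
$F_\lambda(s,s')=\Pi_\lambda(s-s',\gamma(s),\gamma(s'))$. Here $t=r$, so the
oscillating factor in Lemma \ref{REAL}(2) equals $1$. By \eqref{CRUDE} and Lemma
\ref{CONT}, the expansion continues to $\Sigma\times\Sigma$.

Suppose that $\chi$ is standard. The identity
$c_0^2\det(-iD(z,\bar w))=(2\pi)^{-m-1}$ holds on $I\times I'$, hence on
$\Sigma\times\Sigma$. So neither factor vanishes. Also $c_0(z,z)\ge0$, because
$F_\lambda(z,z)\ge0$. Thus $c_0$ is the required branch $b$. For general $\chi$,
the values of $c_0$ on $I\times I'$ are multiplied by $\hat\chi(0)$.
\end{proof}

Write $N(\lambda)=P^\tau_{[0,\lambda]}(\zeta)$, so that
$dN=\sum_j|e_j(i\tau)|^2\delta_{\lambda_j}$. Fix a standard $\chi$ and define
$b_1=c_1(i\tau,i\tau)$. Uniformly in $\zeta$,
\begin{equation}\label{ZERO}
\chi*dN(\lambda)=F_\lambda(i\tau,i\tau)=b_0\lambda^\alpha+b_1\lambda^{\alpha-1}+O(\lambda^{\alpha-2}).
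\end{equation}
Since $\chi\ge0$ and $\chi(0)>0$, it follows that
\begin{equation}\label{CLUSTER}
P^\tau_{[\lambda,\lambda+1]}(\zeta)\le C(1+|\lambda|)^\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{SUP}]
By \eqref{CLUSTER}, $|\phi_j^\C|\le A\lambda_j^{\alpha/2}e^{\tau\lambda_j}$ on
$\partial M_\tau$, and hence on $M_\tau$ by the maximum principle. By Lemma
\ref{L2},
$\|\phi_j^\C\|_{L^2(\partial M_\tau)}\asymp\lambda_j^{-\alpha/2}e^{\tau\lambda_j}$.
This gives the second upper bound. It also gives both lower bounds, since the sup
norm dominates the $L^2$ norm.
\end{proof}

\subsection{The periods}
Let $\zeta$ be periodic. Then $e_j(z+T)=e^{iT\lambda_j}e_j(z)$. For standard
$\chi$, place the masses
$\chi(\lambda-\lambda_j)|e_j(i\tau)|^2/F_\lambda(i\tau,i\tau)$ at the points
$T\lambda_j\in\R/2\pi\Z$. The resulting probability measure has moments
$F_\lambda(i\tau+nT,i\tau)/F_\lambda(i\tau,i\tau)$, which tend to $\gcal_n$. So
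these measures converge weakly, and their limit is $\mu_\zeta$.

By \eqref{QDEF}, the function $\lambda+Q_\zeta(\lambda)$ is non-decreasing and
right continuous. Its derivative is the positive periodic measure
\[ \beta=d\lambda+dQ_\zeta=\sum_{n\in\Z}\gcal_ne^{-inT\lambda}\,d\lambda. \]
For non-periodic $\zeta$ we have $\beta=d\lambda$, and we keep only the term
$n=0$ in such sums.

\begin{prop}\label{PER}
If $\hat\psi\in C_c^\infty(\R)$, then
$\psi*dN(\lambda)=b_0\lambda^\alpha\,\psi*\beta(\lambda)+O(\lambda^{\alpha-1})$.
This is uniform on compact sets of points with a common period.
\end{prop}

\begin{proof}
We have $\psi*\beta(\lambda)=\sum_n\gcal_n\hat\psi(nT)e^{-inT\lambda}$. By a
partition of unity, we may assume that $\hat\psi$ is supported in
$(t_0-\delta,t_0+\delta)$, where $\delta$ may depend on $t_0$ and no period other
than $t_0$ lies in this interval. Write $\psi(x)=e^{-it_0x}\chi(x)$. Let
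$\tilde e_j$ be the functions \eqref{FDEF} for the geodesic
$\tilde\gamma=\gamma(\cdot-t_0)$, and put
$\tilde F_\lambda(z,w)=\sum_j\chi(\lambda-\lambda_j)\tilde e_j(z)\overline{e_j(w)}$.
Since $\tilde e_j(t_0+i\tau)=e^{it_0\lambda_j}e_j(i\tau)$,
\[ \psi*dN(\lambda)=e^{-it_0\lambda}\tilde F_\lambda(t_0+i\tau,i\tau). \]

If $t_0=nT$, including the case $t_0=0$, then $\tilde F_\lambda=F_\lambda$ and
Proposition \ref{MAIN} gives the result. Otherwise
$\tilde\gamma(s_0)\ne\gamma(s_0)$ for some real $s_0$. For small $\delta$ and real
$s,s'$ near $s_0$, Lemma \ref{REAL}(1) gives
\[
\tilde F_\lambda(s,s')=\Pi_\lambda(s-s',\tilde\gamma(s),\gamma(s'))=O(\lambda^{-\infty}).
\]
By \eqref{TWO}, the same bound holds at $(t_0+i\tau,i\tau)$. The same $s_0$ and
$\delta$ serve for all nearby $\gamma$, so the uniformity follows by compactness.
\end{proof}

\section{The Tauberian argument: Proof of Theorem \ref{WEYL}(1) and (3)}

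Let $\|h\|=\sup_x(1+|x|)^{\alpha+2}|h(x)|$. By \eqref{CLUSTER},
$|h*dN(\lambda)|\le C\|h\|\lambda^\alpha$ for $\lambda\ge1$, and clearly
$|h*\beta|\le C\|h\|$. A continuous, rapidly decreasing $h$ is a limit in this
norm of functions $\psi$ with $\hat\psi\in C_c^\infty$. For such $h$, Proposition
\ref{PER} therefore gives
\begin{equation}\label{LOCAL}
h*dN(\lambda)=b_0\lambda^\alpha\big(h*\beta(\lambda)+o(1)\big).
\end{equation}

Now let $\chi$ be as in \eqref{ZERO}, and let
$h=1_{[0,\infty)}-\chi*1_{[0,\infty)}$. This function is rapidly decreasing, and
it is continuous except for a unit jump at $0$. We have $h*dN=N-\chi*N$, and
$\chi*N$ is found by integrating \eqref{ZERO}. Thus, uniformly in $\zeta$,
\[ \rcal_\zeta(\lambda)=\frac{h*dN(\lambda)}{b_0\lambda^\alpha}+o(1). \]
In particular $\rcal_\zeta$ is uniformly bounded. Convolution with $\chi$ fixes
the function $\lambda$, since $\chi$ is even. It annihilates $Q_\zeta$, since
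$Q_\zeta$ has mean zero and $\hat\chi(nT)=0$ for $n\neq0$. Hence
$h*\beta=Q_\zeta$.

Given $\epsilon>0$, choose continuous $h_\pm$ with
$0\le h_+-h\le1_{[-\epsilon,0)}$ and $0\le h-h_-\le1_{[0,\epsilon)}$. Then
\[
h_+*\beta(\lambda)\le Q_\zeta(\lambda)+\beta\big((\lambda,\lambda+\epsilon]\big)
=Q_\zeta(\lambda+\epsilon)+\epsilon,
\]
and likewise $h_-*\beta(\lambda)\ge Q_\zeta(\lambda-\epsilon)-\epsilon$. Since
$dN\ge0$, applying \eqref{LOCAL} to $h_\pm$ gives
\[
Q_\zeta(\lambda-\epsilon)-\epsilon-o(1)\le\rcal_\zeta(\lambda)
\le Q_\zeta(\lambda+\epsilon)+\epsilon+o(1).
\]
These bounds only weaken as $\epsilon$ increases. So they hold for any
$\epsilon(\lambda)$ tending to zero slowly enough, which is (3). A continuous
periodic function is uniformly continuous, so (1) follows.

The argument has the same uniformity as Proposition \ref{PER}. For (1) we also
need the $Q_\zeta$ to be equicontinuous on the compact set in question. This
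holds because $\mu_\zeta$ is weakly continuous in $\zeta$ there, and a weakly
compact set of measures without atoms gives uniformly small mass to short
arcs. \qed

\section{Jump behavior: Proof of Proposition \ref{JUMP} and Theorem \ref{ATT}}

\subsection{Jacobi fields}
Put $Y_w(s)=D(s,\bar w)$ for $w\in\Sigma$ and real $s$. The Wronskian of two
solutions of the Jacobi equation is constant. Evaluating that of $D(\cdot,z)$ and
$D(\cdot,\bar w)$ at $z$ gives
\begin{equation}\label{WR}
Y_z^*Y_w'-(Y_z')^*Y_w=-D(z,\bar w).
\end{equation}
Similarly $Y_w^tY_w'=(Y_w')^tY_w$. By \eqref{WR}, $H_w=-iD(w,\bar w)$ is
Hermitian. It is invertible by Proposition \ref{MAIN}, and it equals
$2(\Im w)\Id+O((\Im w)^3)$ near the real axis. Hence $H_w>0$ on all of $\Sigma$.

Let $\gamma$ be closed. Let $R$ be the orthogonal holonomy matrix, so that $y$ at
$s$ and $Ry$ at $s+T$ represent the same normal vector. The linear Poincar\'e map
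is $(SY)(s)=R^{-1}Y(s+T)$. Put $Y=Y_{i\tau}H_{i\tau}^{-1/2}$, so that
$Y^*Y'-(Y')^*Y=-i\,\Id$. The columns of $Y$ and $\bar Y$ form a basis of the
complex normal Jacobi fields. Write
\[ S^nY=YA_n+\bar YB_n. \]
Since $S$ preserves the Wronskian, $A_n^*A_n=\Id+B_n^*B_n$. The continuation of
$\bar Y$ vanishes at $i\tau$, so $R^{-n}Y(i\tau+nT)=Y(i\tau)A_n$. Therefore
\begin{equation}\label{BLOCK}
\gcal_n^{-2}=(\det R)^n\det A_n.
\end{equation}
The differential of $\gamma\mapsto\gamma(i\tau)$ evaluates Jacobi fields at
$i\tau$. So $\bar Y$ spans the $(0,1)$ part of the CR structure at $\zeta$, and
$A_n$ is the holomorphic block of $S^n$ used in \cite{Z}.

\begin{proof}[Proof of Proposition \ref{JUMP}]
We may assume that $\gamma$ is closed. All singular values of $A_n$ are at least
$1$, and $\|B_n\|\le\|A_n\|$. Hence $\|S^n\|\asymp\|A_n\|$ and
$\|A_n\|\le|\det A_n|\le\|A_n\|^{m-1}$.

If $\gamma$ is not elliptic, then $S$ has an eigenvalue of modulus greater than
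$1$, or a nontrivial Jordan block with eigenvalue on the unit circle. So
$\|S^n\|\ge cn$, and $\gcal_n=O(n^{-1/2})$ by \eqref{BLOCK}. If $\gamma$ is
elliptic, then $S^n$ is bounded, and $|\gcal_n|\ge c>0$. Wiener's lemma
\cite[\S I.7]{Ka} states that
\[
\sum_\theta\mu_\zeta\{\theta\}^2=\lim_{L\to\infty}\frac1L\sum_{n=1}^L|\gcal_n|^2.
\]
So $\mu_\zeta$ has an atom exactly in the elliptic case.
\end{proof}

\subsection{Proof of Theorem \ref{ATT}}
By Lemma \ref{L2}, the hypothesis says that
$|e_j(i\tau)|^2\ge c'\lambda_j^\alpha$ along the subsequence. Apply \eqref{LOCAL}
to a continuous $h$ with $0\le h\le1_{[-\epsilon,\epsilon]}$ and $h(0)=1$. For
every $\epsilon>0$ we get
\[ c'\le b_0\,\beta\big([\lambda_j-\epsilon,\lambda_j+\epsilon]\big)+o(1). \]
This is impossible if $\beta=d\lambda$, so $\zeta$ is periodic. It also shows
that each limit point of $T\lambda_j$ modulo $2\pi$ is an atom of $\mu_\zeta$. By
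Proposition \ref{JUMP}, $\gamma$ is elliptic.

For any atom $\theta$ and fixed $\epsilon>0$, \eqref{LOCAL} places
$P^\tau_{[\nu_k-\epsilon,\nu_k+\epsilon]}(\zeta)/b_0\nu_k^\alpha$ between
$\beta\{\nu_0\}-o(1)$ and $\beta([\nu_0-2\epsilon,\nu_0+2\epsilon])+o(1)$. Since
$\beta\{\nu_0\}=\frac{2\pi}{T}\mu_\zeta\{\theta\}$, the last assertion follows on
letting $\epsilon\to0$ slowly. \qed

\section{Gaussian beams: Proof of Theorem \ref{WEYL}(2)}

We construct a quasimode of width $\nu_k^{-1/2}$, and use Lemma \ref{CONT} to
show that it is large at $\zeta$. A closed geodesic has finitely many
self-intersections. We move the origin of $\gamma$ so that $\gamma(0)$ is not one
of them. Then $\zeta=\gamma(z_0)$ with $\Im z_0=\tau$, and the quantities
$|e_j(z_0)|$, $b_0=b(z_0,z_0)$ and $\gcal_n=b(z_0+nT,z_0)/b_0$ keep their former
values.

\subsection{The transverse profile}
By \eqref{WR} and $H_w>0$, the matrix $Y_w(s)$ is invertible for real $s$. So
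$b(z,w)$ extends continuously to real $z$. The matrix $\Gamma_w=Y_w'Y_w^{-1}$ is
symmetric, and it satisfies $\Gamma_w'+\Gamma_w^2+K=0$ and
\begin{equation}\label{GAM}
i(\Gamma_w-\overline{\Gamma_z})=(Y_z^*)^{-1}\big(-iD(z,\bar w)\big)Y_w^{-1}.
\end{equation}
In particular $\Im\Gamma_w<0$. By direct substitution, the Gaussians
\[
\Omega_w(s,x)=b(s,w)\exp\big(-\tfrac i2\Gamma_w(s)x\cdot x\big),\qquad x\in\R^{m-1},
\]
solve
\begin{equation}\label{SCH}
2i\,\partial_sV=\nabla_x^2V-(K(s)x\cdot x)V.
\end{equation}
By \eqref{GAM}, the Gaussian integral
$\langle\Omega_w,\Omega_z\rangle=\int\Omega_w\overline{\Omega_z}\,dx$ equals
$\pm b(z,w)/2\pi$ for every $s$. The sign is $+$ for $z=w$, and hence always.

Let $(WV)(s,x)=V(s+T,Rx)$ be the monodromy of \eqref{SCH}; it is a metaplectic
quantization of $S$. We have $b(z+T,w+T)=b(z,w)$, because $F_\lambda$ has this
property. Hence $W\Omega_w=\Omega_{w-T}$, and with $\Omega=\Omega_{z_0}$,
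\begin{equation}\label{META}
\langle W^n\Omega,\Omega\rangle=\frac{b_0}{2\pi}\,\gcal_n.
\end{equation}
Thus $\mu_\zeta$ is the spectral measure of $W$ in the normalized ground state,
as in \cite{Z}.

Now let $\theta$ be an atom of $\mu_\zeta$. By Proposition \ref{JUMP}, $\gamma$
is elliptic, so $Y_{z_0}$ and $Y_{z_0}'$ are bounded on $\R$. By \eqref{WR}, so is
$Y_{z_0}^{-1}$. By \eqref{GAM} and \eqref{SCH}, $\Omega(s,\cdot)$ and each of its
$s$-derivatives then stay in bounded sets of Schwartz space. So a subsequence of
the means $\frac1L\sum_{n=1}^Le^{-in\theta}W^n\Omega$ converges to a solution $V$
of \eqref{SCH} which is smooth in $s$ and Schwartz in $x$. It satisfies
\begin{equation}\label{FLO}
WV=e^{i\theta}V,\qquad\langle V,\Omega\rangle=\frac{b_0}{2\pi}\,\mu_\zeta\{\theta\}>0.
\end{equation}

\subsection{The quasimode}
Let $(s,y)$ be Fermi coordinates along $\gamma$, and let $\vartheta(y)$ be a
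radial cutoff with small support, equal to $1$ near $0$. For $\nu\ge1$, let
$u_\nu$ be the push-forward to $M$ of
\[ \nu^{\alpha/2}\,\vartheta(y)\,e^{-i\nu s}\,V(s,\sqrt\nu\,y),\qquad|s|\le T/2, \]
summing over sheets where they overlap. Then $\|u_\nu\|_{L^2}=O(1)$. When
$\nu=\nu_k$, the two ends match by \eqref{FLO}, so $u_\nu$ is smooth.

In these coordinates $g^{ss}=1+Ky\cdot y+O(|y|^3)$, the other $g^{ab}$ are
Euclidean up to $O(|y|^2)$, and the first order coefficients of $\Delta$ are
$O(|y|)$. Put $y=x/\sqrt\nu$ in $(\Delta-\nu^2)u_\nu$. The terms of order $\nu^2$
cancel, those of order $\nu$ cancel by \eqref{SCH}, and the rest have $L^2$ norm
$O(\nu^{1/2})$. Since $|\lambda_j-\nu|\le|\lambda_j^2-\nu^2|/\nu$, we obtain
\begin{equation}\label{QM}
\sum_j(\lambda_j-\nu)^2|\langle u_\nu,\phi_j\rangle|^2=O(\nu^{-1}),\qquad\nu=\nu_k.
\end{equation}

\subsection{Its value at $\zeta$}
Take a standard $\chi$, with $\delta$ and then $\supp\vartheta$ so small that only
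the sheet through $s=0$ meets the ball of radius $10\delta$ about $\gamma(0)$. The
function
\[ f_\nu(z)=\sum_j\chi(\nu-\lambda_j)\langle u_\nu,\phi_j\rangle\,e_j(z) \]
is polynomially bounded on $\overline\Sigma$. For $s\in I=(3\delta,4\delta)$ it
equals $\int_M\Pi_\nu(s,\gamma(s),p)\,u_\nu(p)\,dp$. Insert Lemma \ref{REAL}(2)
and write $p=(s',y)$. The phase is $\nu(s-r-s')$, and the amplitude is supported
in two pieces, where $|s'|<\delta$ and where $|s'-2s|<\delta$.

On the second piece, the $s'$-derivative of $s-r-s'$ is close to $-2$.
Integration by parts shows that this piece contributes $O(\nu^{-\infty})$.

On the first piece, the usual formula for the Hessian of the distance gives
\[ s-r-s'=\tfrac12\Gamma_s(s')y\cdot y+O(|y|^3), \]
where $\Gamma_s(s')=\partial_{s'}D(s',s)\,D(s',s)^{-1}$. Put $y=x/\sqrt\nu$. The
phase is real and $V$ is Schwartz in $x$, so Taylor's formula in $\nu^{-1/2}$
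gives a complete expansion $f_\nu(s)\sim\sum_ld_l(s)\nu^{(\alpha-l)/2}$,
uniformly on $I$. Its leading coefficient is the value at $z=s$ of
\[
d_0(z)=\iint\hat\chi(-s')\,b(z,s')
\exp\big(\tfrac i2\overline{\Gamma_z(s')}\,x\cdot x\big)\,V(s',x)\,dx\,ds'.
\]
Here $b(z,s')$ is the boundary value supplied by the proof of Proposition
\ref{MAIN}. The exponential is holomorphic in $z$ and has modulus at most $1$. So
$d_0$ is continuous on $\Sigma\cup I$ and holomorphic in $\Sigma$, and it is the
continuation given by Lemma \ref{CONT}.

For $z\in\Sigma$ we have $b(z,s')=\overline{b(s',z)}$, again because $F_\lambda$
has this symmetry. So the inner integral is $\hat\chi(-s')\langle V,\Omega_z\rangle$,
and $d_0(z)=2\pi\chi(0)\langle V,\Omega_z\rangle$. By \eqref{FLO},
\[ f_\nu(z_0)=\big(\chi(0)\,b_0\,\mu_\zeta\{\theta\}+o(1)\big)\nu^{\alpha/2}. \]

Finally, let $\nu=\nu_k$ and $J=[\nu-A\nu^{-1/2},\nu+A\nu^{-1/2}]$. Split the sum
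defining $f_\nu(z_0)$ according to whether $\lambda_j\in J$, and apply the
Cauchy--Schwarz inequality to each part. By \eqref{QM} and \eqref{CLUSTER},
\[ c\,\nu^{\alpha/2}\le|f_\nu(z_0)|\le C\,P^\tau_J(\zeta)^{1/2}+CA^{-1}\nu^{\alpha/2}, \]
with $c,C>0$ independent of $A$ and of large $k$. Taking $A=2C/c$ proves Theorem
\ref{WEYL}(2). \qed

\end{document}
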